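# A short proof of the Brown–İçen holonomy theorem by germs of manifold structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and İçen construct a holonomy Lie groupoid for a V-locally Lie double groupoid and prove a universal property for it. We give a short, self-contained proof under weaker hypotheses. The germs of manifold structures on subsets of a groupoid form a manifold, on which local bisections act from both sides. The holonomy groupoid is an open subset of this manifold. Its multiplication comes from the two actions, and its universal property from uniqueness of smooth lifts. We also identify two defects in the original formulation.

## 1. Introduction

### Previous work

The main theorem of Brown and İçen [BI, Theorem 5.4] is Theorem 1 below. It adapts to double groupoids the globalisation theorem announced by Pradines [P]. That theorem was proved along Pradines' lines by Aof and Brown [AB], and in the smooth case by Brown and Mucuk [BM]. Outlines appear in [BIM, §2] and [B, §3].

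These accounts follow one method, and I know of no other proof. One forms a groupoid $J$ of germs of bisections and proves that a subset $J_0$ is a normal subgroupoid. One then builds an atlas on $J/J_0$ and checks that division is smooth. In [BI], the universal morphism is defined by choosing factorisations and sections, and is then shown to be independent of the choices.

### What is new

We reverse the order of construction. We start with a manifold $E$ whose transition maps are identities, and find the groupoid inside it. This replaces ten lemmas of [BI] as follows.

| In [BI] | Here |
|---|---|
| $J_0$ is a subgroupoid and is normal (4.4, 4.5) | $J_0$ appears as a kernel |
| The charts are well defined, injective and compatible (4.2, 6.1–6.3) | The groupoid is an open subset of $E$ |
| Division is smooth, by induction on word length (6.4) | The single formula (5) |
| The universal map is well defined, multiplicative and smooth (7.2–7.4) | Smooth lifts are unique, so they glue |

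The argument occupies Section 3. It proves Theorem 2, which allows any groupoid and any sufficiently large family of bisections. Its universal property applies to general Lie groupoids, with uniqueness among all smooth maps. Section 4 deduces every clause of Theorem 1 as printed.

The printed formulation has two defects.

* The axiom on linear sections, read literally, forces the crossed module to be trivial (Proposition 5). **The proof of Theorem 2 makes no use of this.** It applies unchanged when the axiom is relaxed to admit nontrivial examples.
* One conclusion, labelled (O) below, is not addressed by the proof in [BI]. It holds under the printed axioms. In general it is equivalent to the absence of holonomy, and it fails under the relaxed axioms (Section 5).

Translation by bisections is due to Ehresmann, and the quotient $J/J_0$ to Pradines. The space $E$ is a variant of the usual étalé space of germs. Lemma 4 is modelled on the uniqueness property of the quasi-graphoids of Bigonnet–Pradines [BP] and Debord [D]. No result of these papers is assumed.

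## 2. Statements

### Conventions

As in [BI], *smooth* means $C^r$ for a fixed $r\ge -1$. For $r\ge0$, a submersion is a map that is locally a coordinate projection. For $r=-1$, manifolds are arbitrary spaces, and smooth maps and submersions are just continuous maps. Manifolds need not be Hausdorff, second countable or of constant dimension.

Source and target are written $\alpha,\beta$, and $gh$ is defined when $\beta g=\alpha h$. In a *Lie groupoid*, arrows and objects form manifolds, $\alpha$ and $\beta$ are submersions, and the maps $a\mapsto1_a$ and $(g,h)\mapsto gh^{-1}$ are smooth. The identities and the domain of division are then submanifolds.

Let $D$ be a groupoid whose object set $M$ is a manifold. A *bisection* is a map $s:O\to D$, with $O\subseteq M$ open, such that $\beta s=\mathrm{id}$ and $\alpha s$ is a diffeomorphism onto an open set. We identify bisections with their images, and multiply and invert them as subsets of $D$. Thus $(st)(x)=s(\alpha t(x))\,t(x)$. Their germs form a groupoid over $M$, in which $[s]_a$ goes from $\alpha s(a)$ to $a$.

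For $g\in D$, we write $sg$ or $gs$ for the product of $g$ with the unique element of $s$ composable with it on that side, when there is one. If $V\subseteq D$ carries a manifold structure, a map into $D$ is *$V$-smooth* if it takes values in $V$ and is smooth as a map to $V$.

### The theorem of Brown and İçen

Let $\mathcal C=(C,G,\delta)$ be a crossed module of groupoids over $X$, written additively. Its double groupoid $\mathcal D(\mathcal C)$ [BS] consists of squares $(\lambda;b,a,c)$. Here $\lambda\in C$ is the label, $b,a,c\in G$ are the left, bottom and right edges, $\beta b=\alpha a$, and $\beta\lambda=\beta a=\beta c$. We regard it as a groupoid over $G$ under vertical composition:

$$
\begin{gathered}
\alpha_1(\lambda;b,a,c)=d:=b+a+\delta\lambda-c,\qquad \beta_1(\lambda;b,a,c)=a,\\
(\lambda;b,a,c)+_1(\lambda';b',a',c')=(\lambda'+\lambda^{c'};\,b+b',\,a',\,c+c'),\\
-_1(\lambda;b,a,c)=(-\lambda^{-c};\,-b,\,d,\,-c).
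\end{gathered}\tag{1}
$$

Horizontal composition is $(\lambda;b,a,c)+_2(\lambda';c,a',c')=(\lambda^{a'}+\lambda';b,a+a',c')$.

Suppose that $G$ is a Lie groupoid, and that $W\subseteq C$ is a manifold with $\beta:W\to X$ a surjective submersion. Let $W^G$ be the set of all squares with label in $W$, with its fibre-product manifold structure.

A *smooth linear section* is a bisection of $\mathcal D(\mathcal C)$ of the form
$$s(a)=(s_1(a);\,s_0(\alpha a),\,a,\,s_0(\beta a)),$$
where $s_0$ is a smooth bisection of $G$ and $s_1$ is smooth into $W$. One requires $s(a+a')=s(a)+_2s(a')$ whenever $a,a',a+a'$ lie in the domain, and that $(\alpha_1s)^{-1}$ likewise preserve sums.

The pair $(\mathcal D(\mathcal C),W^G)$ is a *V-locally Lie double groupoid* if:

* **S1, S2.** $W^G=-_1W^G$, and $W^G$ contains the identities.
* **S3.** The pairs $(v,w)$ with $v-_1w\in W^G$ form an open subset of $W^G\times_{\beta_1}W^G$, on which $v-_1w$ is smooth.
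* **S4.** $\alpha_1,\beta_1$ are smooth on $W^G$, and every element of $W^G$ lies on a smooth linear section.
* **S5.** $W^G$ generates $\mathcal D(\mathcal C)$ under $+_1$.

Let $J^r$ be the groupoid generated by the germs of smooth linear sections. Let $J^r_0$ consist of the germs $[s]_a$ of smooth linear sections with $s(a)=1_a$. Put $\mathrm{Hol}=J^r/J^r_0$. Normality of $J^r_0$ is part of what we prove.

**Theorem 1** (Brown–İçen). *For a V-locally Lie double groupoid, $\mathrm{Hol}$ has a Lie groupoid structure, a morphism $\psi:\mathrm{Hol}\to\mathcal D(\mathcal C)$, and an embedding $i$ of $W^G$ onto an open neighbourhood of the identities, with the following properties.*

*(i) $\psi$ is the identity on objects, $\psi i=\mathrm{id}$, and*
$$\psi^{-1}(W^G)\text{ is open and }\psi:\psi^{-1}(W^G)\to W^G\text{ is smooth.}\tag{O}$$

*(ii) Let $\mathcal A=(A,B,\delta')$ be a Lie crossed module, meaning that $A,B$ are Lie groupoids and that $\delta'$ and the action are smooth. Let $\mu:\mathcal D(\mathcal A)\to\mathcal D(\mathcal C)$ be a morphism for $+_1$ such that:*

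* *(a) $\mu$ is the identity on objects;*
* *(b) $\mu^{-1}(W^G)$ is open and generates $\mathcal D(\mathcal A)$, and $\mu$ is $W^G$-smooth on it;*
* *(c) every element of $\mathcal D(\mathcal A)$ lies on a smooth linear section.*

*Then there is a unique morphism of Lie groupoids $\mu':\mathcal D(\mathcal A)\to\mathrm{Hol}$ with $\psi\mu'=\mu$ and $\mu'=i\mu$ on $\mu^{-1}(W^G)$.*

### The general statement

Let $D$ be any groupoid over a manifold $M$. Let $V\subseteq D$ carry a manifold structure, and let $\Sigma$ be a set of bisections. Assume:

* **A1.** $V=V^{-1}$ contains the identities, $\alpha|_V$ is smooth, and $\beta|_V$ is a submersion.
* **A2.** The pairs $(v,w)$ with $vw^{-1}\in V$ form an open subset of $V\times_\beta V$, on which $vw^{-1}$ is smooth.
* **A3.** The members of $\Sigma$ are $V$-smooth and cover $V$.

Let $\Gamma$ be the set of finite products of members of $\Sigma$ and their inverses. Let $J$ be the groupoid of germs of members of $\Gamma$, and put
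$$J_0=\{[s]_a\in J:\ s(a)=1_a\text{ and $s$ is $V$-smooth near }a\}.$$

**Theorem 2.** *Assume A1–A3.*

*(i) $J_0$ is a normal subgroupoid of $J$. Let $\psi:J/J_0\to D$ be the morphism induced by $[s]_a\mapsto s(a)$. Then $J/J_0$ is a Lie groupoid over $M$, with an open embedding $i:V\to J/J_0$ that preserves identities and satisfies $\psi i=\mathrm{id}$.*

*(ii) Let $K$ be a Lie groupoid over $M$ in which $\beta$ has a smooth local section through every arrow (this is automatic for $r\ge0$). Let $\mu:K\to D$ be a morphism that is the identity on objects. Suppose that $U=\mu^{-1}(V)$ is open and generates $K$, and that $\mu|_U$ is $V$-smooth. Then there is exactly one smooth map $\mu':K\to J/J_0$ with $\psi\mu'=\mu$. It is a morphism, and it equals $i\mu$ on $U$.*

## 3. Proof of Theorem 2

We first note the usual consequences of A2. For $s\in\Sigma$, the map $x\mapsto 1_{\alpha s(x)}=s(x)s(x)^{-1}$ is $V$-smooth. The ranges of the diffeomorphisms $\alpha s$ cover $M$, so $a\mapsto 1_a$ is $V$-smooth. Hence inversion $v\mapsto 1_{\beta v}v^{-1}$ is smooth on $V$, and inverses of $V$-smooth bisections are $V$-smooth. Finally, since $vw=v(w^{-1})^{-1}$, the condition $vw\in V$ is open on composable pairs in $V$, and multiplication is smooth where it holds.

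### Step 1. The manifold of germs

A *patch* is a subset $P\subseteq D$ together with a manifold structure for which $\alpha,\beta:P\to M$ are smooth. Two patches *agree at* $g$ if they have a common open submanifold containing $g$. This is an equivalence relation on the patches containing $g$. Write $i_P(g)$ for the class of $P$ at $g$.

Let $E$ be the set of all these germs, at all points of $D$, and put $\psi(i_P(g))=g$. Each $i_P:P\to E$ is injective. The transition map $i_Q^{-1}i_P$ is the identity on the set where $P$ and $Q$ agree, which is an open submanifold of both. So $E$ is a manifold in which every $i_P$ is an open embedding. Put
$$i=i_V,\qquad e_a=i(1_a).$$
We write $\alpha,\beta$ also for the smooth maps $\alpha\psi,\beta\psi:E\to M$. A *lift* of a map into $D$ means a lift through $\psi$.

Let $s$ be any bisection, with domain $O$. The injection $g\mapsto sg$ transports the manifold structure of $P\cap\alpha^{-1}(O)$ to a patch $sP$. Define
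$$s\,i_P(g)=i_{sP}(sg),$$
and define $i_P(g)\,s$ in the same way. By construction, these translations are diffeomorphisms between open subsets of $E$. Their values depend only on the germ of $s$ at the relevant arrow, since $\alpha$ and $\beta$ are continuous on patches. Associativity in $D$ gives
$$s(t\xi)=(st)\xi,\qquad (\xi s)t=\xi(st),\qquad (s\xi)t=s(\xi t)\qquad(\xi\in E).$$
Thus $J$ has commuting left and right actions on $E$.

**Lemma 3.** *Let $s$ be a $V$-smooth bisection and let $v\in V$. If $sv\in V$, then $s\,i(v)=i(sv)$. If $vs\in V$, then $i(v)\,s=i(vs)$.*

*Proof.* The set $V_s=\{v\in V:sv\in V\}$ is open in $V$, and $v\mapsto sv$ is smooth on it. The same holds for $s^{-1}$. So $v\mapsto sv$ is a diffeomorphism $V_s\to V_{s^{-1}}$. This says that the patch $sV_s$ is an open submanifold of $V$, as required. Right translation is treated identically. ∎

### Step 2. The groupoid

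Define
$$q:J\to E,\qquad q(\sigma)=\sigma\,e_{\beta\sigma},\qquad H=q(J).$$
Then $\psi q[s]_a=s(a)$, so $q$ preserves sources and targets. If $\sigma=[s]_a$ with $s$ $V$-smooth, Lemma 3 gives
$$\sigma\,e_{\beta\sigma}=i(s(a))=e_{\alpha\sigma}\,\sigma.\tag{2}$$
The equality of the outer terms passes to products, because the actions commute. It therefore holds for every $\sigma\in J$. Consequently
$$q(\sigma\tau)=\sigma\,q(\tau)=q(\sigma)\,\tau.\tag{3}$$

By (3), $q(\sigma\tau)$ is unchanged when either factor is replaced by one with the same image under $q$. So $q(\sigma)q(\tau):=q(\sigma\tau)$ makes $H$ a groupoid over $M$, with identities $e_a$. Both $q:J\to H$ and $\psi:H\to D$ are morphisms. Formula (3) now says that $\sigma$ acts on $H$, on either side, as multiplication by $q(\sigma)$.

Since $i(V)$ is open in $E$ and $\psi$ is $V$-smooth on it, we have, for $s\in\Gamma$:
$$\text{if $s$ has a smooth lift near $a$ with value $e_a$ at $a$, then }[s]_a\in J_0.\tag{4}$$
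Applied to the lift $x\mapsto s\,e_x$, this gives $\ker q\subseteq J_0$. The reverse inclusion follows from (2). Thus $J_0=\ker q$ is a normal subgroupoid, and $q$ identifies $J/J_0$ with $H$.

### Step 3. Smoothness

By A3 and (2), $i(V)\subseteq H$. Hence $H=\bigcup_{s\in\Gamma}s\,i(V)$ is open in $E$, and so is a manifold. The map $v\mapsto s\,i(v)$ is a diffeomorphism from a neighbourhood of $1_a$ in $V$ onto a neighbourhood of $q[s]_a$, and it preserves $\beta$. So $\beta$ is a submersion on $H$. The map $a\mapsto e_a$ is smooth.

If $u,w,uw\in V$, choose $s\in\Sigma$ through $u$. Then $i(u)i(w)=s\,i(w)=i(uw)$, by (2), (3) and Lemma 3. Taking $u=vw^{-1}$ gives $i(v)i(w)^{-1}=i(vw^{-1})$ for $(v,w)$ near $(1_a,1_a)$ in $V\times_\beta V$. Therefore, for $s,t\in\Gamma$ defined at $a$,
$$\bigl(s\,i(v)\bigr)\bigl(t\,i(w)\bigr)^{-1}=s\;i(vw^{-1})\;t^{-1}.\tag{5}$$
The right side is smooth in $(v,w)$, by A2 and because translations of $E$ are smooth. So division in $H$ is smooth. Inversion is then a diffeomorphism, so $\alpha$ is also a submersion. This proves (i).

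### Step 4. The universal property

**Lemma 4.** *Let $f,f':N\to H$ be smooth maps with $\psi f=\psi f'$. If $\beta f:N\to M$ has a smooth local section through every point of $N$, then $f=f'$.*

*Proof.* Composing with these sections, we may assume that $N$ is open in $M$ and $\beta f=\mathrm{id}$. Then $k(x)=f(x)^{-1}f'(x)$ is smooth and $\psi k(x)=1_x$. Given $a\in N$, choose $s\in\Gamma$ with $q[s]_a=k(a)^{-1}$. The map $x\mapsto s\,k(x)$ is a smooth lift of $s$ with value $e_a$ at $a$. By (4), $[s]_a\in J_0$, so $k(a)=e_a$. ∎

Now take $K,\mu,U$ as in (ii). On $U$, the map $i\mu$ is a smooth lift of $\mu$ to $H$. Suppose that $\mu$ has a smooth lift $f$ to $H$ near $g$, and let $u\in U$ with $gu$ defined. Choose a smooth local section $\theta$ of $\beta$ through $u$, with values in $U$. Then
$$z\longmapsto f\bigl(z\,\theta(\beta z)^{-1}\bigr)\cdot i\mu\bigl(\theta(\beta z)\bigr)$$
is a smooth lift of $\mu$ near $gu$. Since $U=U^{-1}$ generates $K$, such lifts exist near every arrow.

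By Lemma 4 the local lifts agree on overlaps. They therefore define a unique smooth lift $\mu':K\to H$, which equals $i\mu$ on $U$.

Finally, consider the maps $(g,h)\mapsto\mu'(gh)$ and $(g,h)\mapsto\mu'(g)\mu'(h)$ on the manifold of composable pairs. They are smooth lifts of the same map. The projection $(g,h)\mapsto\beta h$ has a local section through every pair, namely $x\mapsto(\theta(\alpha\theta'(x)),\theta'(x))$, where $\theta,\theta'$ are local sections of $\beta$ through $g,h$. By Lemma 4 the two maps coincide, so $\mu'$ is a morphism. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

Take $D=(\mathcal D(\mathcal C),+_1)$, $M=G$ and $V=W^G$, and let $\Sigma$ be the set of smooth linear sections. The map $\beta_1:W^G\to G$ is the pullback of the submersion $\beta\times\beta\times\beta:W\times G\times G\to X^3$ along $a\mapsto(\beta a,\alpha a,\beta a)$, so it is a submersion. The rest of A1–A3 is S1–S4.

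By definition $J=J^r$ and $J^r_0\subseteq J_0$. For the reverse inclusion, note that the side maps $s_0$ multiply and invert as smooth bisections of $G$. Preservation of sums passes to products and inverses by the interchange law between $+_1$ and $+_2$. Hence any $V$-smooth restriction of a member of $\Gamma$ is a smooth linear section. Thus $J_0=J^r_0$ and $\mathrm{Hol}=J/J_0$.

If $\mathcal A$ is a Lie crossed module, the same pullback and the formulas (1) show that $K=(\mathcal D(\mathcal A),+_1)$ is a Lie groupoid. Hypothesis (c) supplies local sections of $\beta_1$. Theorem 2 now gives every assertion of Theorem 1 except (O).

That clause follows from the next observation, which is our only use of the literal strength of S4.

**Proposition 5.** *Under S1–S5, the groupoids $G$ and $\mathcal D(\mathcal C)$ consist of identities.*

*Proof.* Let $\lambda\in W$ and $b\in G$ have target $x$. By S4, a smooth linear section $s$ passes through $(\lambda;b,1_x,1_x)$. Comparing side edges gives $b=s_0(x)=1_x$. Linearity at $1_x+1_x=1_x$ gives $\lambda=\lambda+\lambda$, so $\lambda$ is an identity. Since $W\to X$ is onto, $G$ and $W$ consist of identities. So does $W^G$, and by S5 so does $\mathcal D(\mathcal C)$. ∎

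Every bisection is therefore an identity section. Hence $\mathrm{Hol}=i(W^G)$ and (O) holds. This completes the proof of Theorem 1. ∎

## 5. Nontrivial holonomy and the clause (O)

Proposition 5 shows that S4 must be relaxed if there are to be nontrivial examples. There are two natural ways to do so.

1. Use all $W^G$-smooth bisections in place of linear ones, both in S4 and in the definition of $\mathrm{Hol}$.
2. Keep linear sections, but restrict $\mathcal D(\mathcal C)$ and $W^G$ to the squares whose top and bottom edges are not loops. For Hausdorff $X$, the non-loops form an open subset of $G$.

In both cases A1–A3 hold, so Theorem 2 gives the holonomy Lie groupoid and its universal property. We now show that (O) cannot be added to that theorem.

**Proposition 6.** *In Theorem 2, the following are equivalent:*

* *$\psi^{-1}(V)$ is open in $H$, and $\psi$ is $V$-smooth on it;*
* *$\psi:H\to D$ is injective.*

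*Proof.* If $\psi$ is injective, then $\psi^{-1}(V)=i(V)$ and the first condition holds. Conversely, assume the first condition. Apply Lemma 4 to the inclusion and to $i\psi$, both defined on $N=\psi^{-1}(V)$. The required local sections are restrictions of the maps $x\mapsto q[s]_x$. We obtain $h=i\psi(h)$ for all $h\in N$. So $\psi$ has trivial kernel and, being the identity on objects, is injective. ∎

**Example.** This is a discrete variant of an example of Pradines reported in [BIM, §1]. Let $I$ be the pair groupoid on $\{1,2\}$, and let $G=\mathbb R\times I$ over $X=\mathbb R\times\{1,2\}$. Let the fibre of $C$ over $(t,j)$ be $\mathbb Z$ for $t\ne0$ and $\mathbb Z/4$ for $t=0$. Take $\delta$ and the action to be trivial, and let $W=X\times\{-1,0,1\}$.

A square is determined by $t$, its top and bottom edges in $I$, and its label. Vertical composition adds labels. The manifold $W^G=\mathbb R\times I\times I\times\{-1,0,1\}$ is a disjoint union of lines, each of which is a $W^G$-smooth bisection. Axioms S1, S2 and S5 are clear, and S3 holds because $\pm2\not\equiv0,\pm1\pmod4$.

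A line whose top and bottom edges are not loops is even a linear section. Its two side edges define $s_0$, and neither its domain nor its range contains a composable pair. So the example satisfies both relaxed forms of the axioms.

Fix a non-loop $a\in I$, and let $v_t$ be the square with label $1$ and with top and bottom $(t,a)$. The curve $t\mapsto i(v_t)^4$ in $H$ is continuous. Its image under $\psi$ has label $4$, so it lies in $W^G$ exactly when $t=0$. Hence $\psi^{-1}(W^G)$ is not open, and the holonomy is nontrivial.

This argument works for any topological groupoid $H$ with such maps $\psi$ and $i$. The same openness clause should therefore also be deleted from the one-dimensional globalisation theorem as stated in [BIM, Theorem 2.1].

## References

[AB] M. E.-S. A.-F. Aof and R. Brown, *The holonomy groupoid of a locally topological groupoid*, Topology Appl. 47 (1992), 97–113.

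[B] R. Brown, *Three themes in the work of Charles Ehresmann: local-to-global; groupoids; higher dimensions*, arXiv:math/0602499.

[BI] R. Brown and İ. İçen, *Towards a 2-dimensional notion of holonomy*, Adv. Math. 178 (2003), 141–175; arXiv:math/0009082. Statements and numbering here refer to the arXiv text.

[BIM] R. Brown, İ. İçen and O. Mucuk, *Holonomy and monodromy groupoids*, arXiv:math/0110064.

[BM] R. Brown and O. Mucuk, *The monodromy groupoid of a Lie groupoid*, Cahiers Topologie Géom. Différentielle Catég. 36 (1995), 345–369.

[BP] B. Bigonnet and J. Pradines, *Graphe d'un feuilletage singulier*, C. R. Acad. Sci. Paris Sér. I 300 (1985), 439–442.

[BS] R. Brown and C. B. Spencer, *Double groupoids and crossed modules*, Cahiers Topologie Géom. Différentielle 17 (1976), 343–362.

[D] C. Debord, *Holonomy groupoids of singular foliations*, J. Differential Geom. 58 (2001), 467–500.

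[P] J. Pradines, *Théorie de Lie pour les groupoïdes différentiables. Relations entre propriétés locales et globales*, C. R. Acad. Sci. Paris Sér. A 263 (1966), 907–910.
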